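# The relative Gromov width of Lagrangian cobordisms: beyond augmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabloff and Traynor bounded the relative Gromov width of a "fundamental" Lagrangian cobordism by twice a capacity defined from an augmentation. We prove a bound that needs no augmentation, is never larger than theirs, and can be smaller by an arbitrarily large factor. When the positive end is horizontally displaceable, the new bound is finite exactly when the Chekanov–Eliashberg algebra of the negative end is not acyclic. We also prove that the width is infinite whenever the negative end is loose.

## 1. Introduction

Let $(P^{2n},\lambda)$ be the completion of a connected Liouville domain. Put $Y=P\times\mathbb R$ and $\alpha=dz-\lambda$, and let $\Pi:Y\to P$ be the projection. Let $X=(\mathbb R\times Y,d(e^s\alpha))$.

A *cobordism* is an embedded Lagrangian $L\subset X$ that equals the cylinder over a closed Legendrian $\Lambda_-$ for $s\le s_-$, equals the cylinder over a closed Legendrian $\Lambda_+$ for $s\ge0$, and is compact in between. We require $e^s\alpha|_L$ to have a primitive that is constant on each of these two ends. We assume nothing about orientability, connectedness or the Maslov class.

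The *width* $w(L)$ is the supremum of $\pi r^2$ over symplectic embeddings $\psi:B^{2n+2}(r)\to\{s<0\}$ with $\psi^{-1}(L)=B^{2n+2}(r)\cap\mathbb R^{n+1}$. This is $w(L^0_{-\infty})$ in [ST]. Put $w(\Lambda)=w(\mathbb R\times\Lambda)$.

We write $\ell(a)$ for the length of a Reeb chord $a$, and $\ell_{\max}(\Lambda)$ for the greatest chord length. The Chekanov–Eliashberg algebra over $\mathbb F_2$ is $A(\Lambda)$. The displacement energy of $\Pi(\Lambda)$ is $e(\Lambda)$, and $\Lambda$ is *horizontally displaceable* if $e(\Lambda)<\infty$.

### Previous results

A cobordism is *fundamental* if:

- it is orientable with Maslov class zero;
- $\Lambda_+$ is connected;
- both ends are horizontally displaceable;
- each component of $\Lambda_-$ has a graded augmentation.

For such $L$, Sabloff and Traynor [ST, Theorem 1.1] proved
$$w(L)\le 2\underline c_L(\Lambda_+).\tag{1.1}$$
Here $\underline c_L(\Lambda_+)$ is the least fundamental capacity $c(\Lambda_+,\varepsilon)$ of an augmentation induced through $L$. To my knowledge this is the best known upper bound.

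They also proved [ST, Theorem 1.2] that
$$w(\Lambda)\ge 2h\tag{1.2}$$
if $\Lambda\subset J^1M$ has a *frontwise doubly extendable* chord of length $h$. This means that the ends of the chord are nonsingular points of the front, and that its upward or downward extension to length $2h$ meets the front only at those ends.

Two results of Dimitroglou Rizell [DR3] are related. A displaceable exact Lagrangian immersion in $P$ with non-acyclic algebra is uniruled. Closed Lagrangians containing an exact cap have infinite width.

### New results

Section 3 defines a capacity $\kappa(L)$, which is either $\infty$ or the length of a chord of $\Lambda_+$.

**Theorem A.** *Let $L$ be a cobordism whose ends have nondegenerate chords, and each of whose components meets the positive end.*

1. *$w(L)\le2\kappa(L)$.*
2. *If $L$ is fundamental, then $\kappa(L)\le\underline c_L(\Lambda_+)$.*
3. *Suppose $\Lambda_+$ is horizontally displaceable. Then $\kappa(L)<\infty$ if and only if $A(\Lambda_-)$ is not acyclic. In that case*
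$$w(L)\le2\kappa(L)\le2\min\{\ell_{\max}(\Lambda_+),\,e(\Lambda_+)\}.$$

The gain over (1.1) is unbounded, even for fundamental cylinders over spheres.

**Theorem B.** *Let $n\ge2$. For every sufficiently small $h>0$ there is a Legendrian sphere $\Lambda\subset J^1\mathbb R^n$ such that $L=\mathbb R\times\Lambda$ is fundamental and*
$$w(L)=2\kappa(L)=2h,\qquad\text{while}\qquad 2\underline c_L(\Lambda)\ge1.$$

Some condition on the negative end is necessary for a finite bound.

**Theorem C.** *Let $n\ge2$. If a component of $\Lambda_-$ is loose in the complement of the others, then $w(L)=\infty$ for every cobordism $L$ with negative end $\Lambda_-$.*

For example, the cylinder over a loose sphere in $\mathbb R^{2n+1}$ has infinite width, although it satisfies every hypothesis of (1.1) except the existence of an augmentation.

Theorem A(3) and (1.2) also give exact values.

**Corollary D.** *If $\Lambda\subset J^1\mathbb R^n$ has nondegenerate chords and non-acyclic algebra, and a longest chord is frontwise doubly extendable, then $w(\Lambda)=2\ell_{\max}(\Lambda)$.*

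Every connected Legendrian in $J^1\mathbb R^n$ is isotopic to one with such a chord, by connected sum with a large unknot [ST, Example 1.5]. So the corollary applies to a representative of Sivek's knot [Si], whose algebra is not acyclic but has no finite-dimensional representation.

I do not determine the width when $A(\Lambda)$ is acyclic and $\Lambda$ is not loose. This case includes stabilized knots in $\mathbb R^3$.

**Sources of ideas.** Bounding a ball by a disc through its centre follows [G, BC, ST]. The operator $U_p$ below is the linear part of the point-twisted differential of [DR1]. Coefficients in $A\otimes A$ appear in [Le], and moving the point constraint appears in [EHK, Theorem 7.7]. Proposition 3 is a chain-level form of the uniruling theorem of [DR3], proved by the method of Gromov and Oh [G, O]. The staircase in Section 6 is related to the small-action models of [EM].

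## 2. Holomorphic discs

All counts are modulo 2, and gradings are ignored unless mentioned. A *disc* has one positive boundary puncture and any number of negative ones. Words are read counterclockwise. Outside a compact subset of $Y$, all almost complex structures are lifts of a structure on $P$ that is convex at infinity.

We use the following standard facts [EES; E; EHK, §3; DR1, §3; DR2].

**(F1)** For generic cylindrical $J$, the moduli spaces of discs on $\mathbb R\times\Lambda$ are regular. Discs that are rigid up to translation define the differential of $A(\Lambda)$, and $\partial a$ involves only chords shorter than $a$. One may take $J$ to be the lift of a generic $J_P$. Projection then identifies nontrivial discs, modulo translation, with $J_P$-holomorphic polygons on $\Pi(\Lambda)$.

**(F2)** Let $J$ be compatible with $d(e^s\alpha)$ and equal to regular cylindrical structures $J_\pm$ for $\pm s\gg0$. An arbitrarily small perturbation with compact support in $\{s>0\}$ makes the moduli spaces of discs on $L$ regular. (It suffices to perturb near the positive punctures, where discs are embedded.) Rigid discs then define a morphism of differential algebras $\Phi:A_+\to A_-$, where $A_\pm=A(\Lambda_\pm)$.

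**(F3)** Discs with a given positive puncture are compact up to breaking into buildings of discs, and regular buildings can be glued. The same holds with a boundary marked point subject to a transverse constraint. There is no other degeneration, since $L$ is exact and there are no closed Reeb orbits.

**(F4)** Two regular structures with the same ends $J_\pm$ give homotopic morphisms. That is, $\Phi_0+\Phi_1=\partial K+K\partial$ for a linear map $K$ with $K(vw)=\Phi_0(v)K(w)+K(v)\Phi_1(w)$.

## 3. The capacity

Let $A_+^\ell\subset A_+$ be the differential subalgebra generated by the chords of length at most $\ell$. Let $\Psi:A_+\to B$ be a morphism of differential algebras. Give $B\otimes B$ the bimodule structure $b(v'\otimes v'')b'=bv'\otimes v''b'$.

Let $\mathcal D^\ell(\Psi)$ be the complex of linear maps $D:A_+^\ell\to B\otimes B$ satisfying
$$D(vw)=D(v)\Psi(w)+\Psi(v)D(w),$$
with differential $\delta D=\partial D+D\partial$. Such a derivation is freely determined by its values on chords. Ordering the chords by length shows:

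$(*)$ *The complex $\mathcal D^\ell(\Psi)$ has a finite filtration, natural in $B$, whose quotients are copies of $B\otimes B$.*

A boundary marked point $\zeta$ on a disc $u$ splits the word of negative punctures into the part $\mathbf b'$ before $\zeta$ and the part $\mathbf b''$ after it. Let $p\in\Lambda$ be *generic*: it is not the end of a chord, and it is a regular value of all evaluation maps in use. Define
$$U_p(a)=\sum\mathbf b'\otimes\mathbf b''\ \in A(\Lambda)\otimes A(\Lambda).$$
The sum is over pairs $(u,\zeta)$, rigid up to translation, where $u$ is a disc on $\mathbb R\times\Lambda$ with positive puncture $a$ and $u(\zeta)\in\mathbb R\times\{p\}$.

For generic $q\in L$, define $U^L_q(a)\in A_-\otimes A_-$ in the same way, using rigid pairs on $L$ with $u(\zeta)=q$. Extend $U_p$ and $U_q^L$ as derivations over the identity and over $\Phi$ respectively.

**Lemma 1.** *We have $\partial U_p=U_p\partial$. If generic points $q\in L$ and $p_\pm\in\Lambda_\pm$ belong to the same component of $L$, then*
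$$(\Phi\otimes\Phi)U_{p_+},\qquad U^L_q,\qquad U_{p_-}\Phi$$
*are cohomologous cocycles in every $\mathcal D^\ell(\Phi)$. The third is omitted if the component has no negative end.*

*Proof.* Consider the one-dimensional spaces of marked discs through $\mathbb R\times\{p\}$, modulo translation. In a limit the marked point cannot lie on a trivial strip, because $p$ is not the end of a chord. So the ends are two-level buildings with the marked point on the upper or the lower nontrivial disc. These contribute $\partial U_p(a)$ and $U_p(\partial a)$.

Next choose a generic path $\gamma:[0,\infty)\to L$ with $\gamma(0)=q$ and $\gamma(\sigma)=(\sigma,p_+)$ for large $\sigma$. Let $D$ be the derivation counting rigid triples $(u,\zeta,\sigma)$ with $u(\zeta)=\gamma(\sigma)$. By (F3), the one-dimensional spaces of such triples have four kinds of ends.

- At $\sigma=0$ we obtain $U^L_q(a)$.
- At finite $\sigma$, a disc may break off above. This gives $D(\partial a)$.
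- At finite $\sigma$, a disc may break off below. This gives $\partial D(a)$.
- As $\sigma\to\infty$, we obtain a disc counted by $U_{p_+}(a)$, with a rigid disc on $L$ at each negative puncture. This gives $(\Phi\otimes\Phi)U_{p_+}(a)$.

Hence $U^L_q+(\Phi\otimes\Phi)U_{p_+}=\delta D$. For a path going to $p_-$ in the negative end, the fourth kind of end is a rigid disc on $L$ with a marked disc below one puncture. This gives $U_{p_-}\Phi(a)$. ∎

Each component $L_i$ of $L$ therefore determines classes $[U_i]^\ell\in H(\mathcal D^\ell(\Phi))$, compatible with restriction to smaller $\ell$. Define
$$\kappa(L;J)=\inf\{\ell:\ [U_i]^\ell\ne0\text{ for every }i\}.$$
If finite, this infimum is attained and is the length of a chord of $\Lambda_+$.

**Lemma 2.** *The number $\kappa(L;J)$ depends on $J$ only through its ends $J_\pm$.*

*Proof.* Take $\Phi_0,\Phi_1,K$ as in (F4). Let $B$ be the algebra of upper triangular $2\times2$ matrices over $A_-$, and put
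$$\partial\begin{pmatrix}x&y\\0&x'\end{pmatrix}=\begin{pmatrix}\partial x&\partial y+x+x'\\0&\partial x'\end{pmatrix},\qquad \Psi=\begin{pmatrix}\Phi_0&K\\0&\Phi_1\end{pmatrix}.$$
Then $\Psi:A_+\to B$ is a morphism. The two diagonal projections $B\to A_-$ are surjective with acyclic kernel. By the Künneth formula and $(*)$, they induce quasi-isomorphisms $\mathcal D^\ell(\Psi)\to\mathcal D^\ell(\Phi_j)$ for $j=0,1$. These send $(\Psi\otimes\Psi)U_p$ to $(\Phi_j\otimes\Phi_j)U_p$. ∎

**Definition.** $\kappa(L)$ is the minimum of $\kappa(L;J)$ over all regular choices of $J_\pm$.

## 4. Proof of Theorem A

### Part (1)

Assume $\kappa(L)<\infty$, and choose $J_\pm$ realizing it. Let $\psi$ be a relative embedding of $B^{2n+2}(r)$, and fix $\epsilon>0$. Choose a function $\varphi$ with $\varphi'>0$, $\varphi<1+\epsilon$, and $\varphi(s)=e^s$ for $s\le0$.

Choose $J$ with ends $J_\pm$, equal to $\psi_*J_0$ on the ball and to $J_+$ on $\{s\ge0\}$. It is tamed by $d(\varphi\alpha)$. By (F2) we can make $J$ regular, keeping it tamed and unchanged on the ball.

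Take a generic point $q=\psi(x)\in L$ with $|x|<\epsilon$. By Lemmas 1 and 2, $U^L_q$ is nonzero in $\mathcal D^{\kappa(L)}(\Phi)$. So some disc $u$ passes through $q$ and has positive puncture $a$ with $\ell(a)\le\kappa(L)$.

On $L$ we have $\varphi\alpha=e^s\alpha$, and this form has a primitive that is constant on each end. Stokes' theorem gives
$$\int u^*d(\varphi\alpha)=\varphi(\infty)\ell(a)\le(1+\epsilon)\kappa(L).$$
The integrand is nonnegative, so this also bounds the area of $u$ inside the ball.

The part of $\psi^{-1}\circ u$ in the open ball is a proper holomorphic curve with boundary on $\mathbb R^{n+1}$. Schwarz reflection doubles it to a proper nonconstant curve without boundary through $x$. By Lelong's inequality the double has area at least $\pi(r-\epsilon)^2$. Hence
$$\pi(r-\epsilon)^2\le2(1+\epsilon)\kappa(L).$$
Let $\epsilon\to0$. ∎

### Part (2)

A fundamental cobordism is connected [ST, §5]. Use the almost complex structures of [ST]. Let $\varepsilon_-$ be an augmentation of $A_-$, and put $\varepsilon_+=\varepsilon_-\Phi$.

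The complex $\mathcal D^\ell(\varepsilon_+)$ is the linearized cochain complex of $\Lambda_+$ modulo the chords longer than $\ell$. The fundamental class is represented by the count of augmented discs through a generic point [EESa, §5; CDGG, §8.4]. In our notation this cocycle is $(\varepsilon_+\otimes\varepsilon_+)U_p$. By definition, $c(\Lambda_+,\varepsilon_+)$ is the least $\ell$ for which it is not exact in $\mathcal D^\ell(\varepsilon_+)$.

The chain map $\varepsilon_-\otimes\varepsilon_-:\mathcal D^\ell(\Phi)\to\mathcal D^\ell(\varepsilon_+)$ sends $(\Phi\otimes\Phi)U_p$ to this cocycle. Therefore $\kappa(L)\le c(\Lambda_+,\varepsilon_+)$. ∎

### Part (3)

Write $(v'\otimes v'')\diamond w=v''wv'$. For chords $a$ and $c$, let $d_c(a)=\sum w'\otimes w''$, summed over all ways of writing a monomial of $\partial a$ as $w'cw''$.

**Proposition 3.** *Let $E>e(\Lambda)$. Use the lift of a generic $J_P$, and let $p\in\Lambda$ be generic. There are elements $v_a\in A(\Lambda)$ indexed by the chords, with $v_a=0$ for $\ell(a)>E$, and an element $g\in A(\Lambda)$, such that*
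$$\partial v_c=\sum_a d_c(a)\diamond v_a\quad\text{for every chord }c,\tag{4.1}$$
$$\sum_aU_p(a)\diamond v_a=1+\partial g.\tag{4.2}$$

*Proof.* Choose a compactly supported Hamiltonian $H_\tau$ on $P$ that displaces $\Pi(\Lambda)$, has Hofer norm $\|H\|<E$, and vanishes for $\tau$ near $0$ and $1$.

Choose a family of compactly supported functions $\beta_R:\mathbb R\to[0,1]$, $R\ge0$, each first nondecreasing and then nonincreasing. Require $\beta_R=0$ for small $R$, and $\beta_R=1$ on $[-R,R]$ for large $R$.

Identify $\mathbb D\setminus\{\pm1\}$ with $\mathbb R_\sigma\times[0,1]_\tau$. Consider pairs $(R,u)$, where $u:\mathbb D\to P$ solves
$$\partial_\sigma u+J_P\big(\partial_\tau u-\beta_R(\sigma)X_{H_\tau}(u)\big)=0.$$
The boundary of $u$ lies on $\Pi(\Lambda)$. It lifts continuously to $\Lambda$ except at finitely many corners, **all of which are negative**. The positions of the corners may vary. Near $\partial\mathbb D$ the equation is unperturbed, so the analysis at the corners is that of [EES].

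*Energy.* If the corners are $b_1,\dots,b_k$, the symplectic area of $u$ is $-\sum\ell(b_i)$. The usual energy identity gives
$$0\le\iint|\partial_\sigma u|^2\le\|H\|-\sum\ell(b_i).\tag{4.3}$$
So the number of corners is bounded, and each corner has length less than $E$. When $\beta_R=0$, every solution is constant, has no corners, and is regular.

Since $H$ displaces $\Pi(\Lambda)$, the integral $\int_0^1|\dot\gamma-X_{H_\tau}(\gamma)|^2d\tau$ has a positive lower bound on paths with ends on $\Pi(\Lambda)$. Thus (4.3) excludes solutions for large $R$.

*Moduli spaces.* Let $\mathcal N(a)$ be the space of solutions for which $1\in\partial\mathbb D$ is a corner at $a$. Let $\mathcal N(p)$ be the space for which $1$ is not a corner and the boundary lift takes the value $p$ there.

For the intermediate values of $R$, add a small generic domain-dependent Hamiltonian term supported in the interior of $\mathbb D$. This makes these spaces regular and preserves the conclusions above.

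Give each solution the word formed by its corners other than $1$, read counterclockwise from $1$. Let $v_a$ and $g$ be the sums of these words over the zero-dimensional parts of $\mathcal N(a)$ and $\mathcal N(p)$.

*Degenerations.* In a Gromov limit, trees of $J_P$-holomorphic polygons are attached to the main disc. There are no spheres, by exactness. Apply Stokes' theorem to a subtree. All its outer corners are negative, so it must be attached at a positive corner. Hence every polygon has exactly one positive corner, and the main disc again has only negative corners.

A constant polygon has equally many positive and negative corners, so here it would have two corners in all. It could then be stable only by carrying the marked point of $\mathcal N(p)$. This is impossible, since $p$ is not the end of a chord.

All bubbles are therefore regular polygons as in (F1). It follows that the zero-dimensional spaces are finite. It also follows that the broken ends of the one-dimensional spaces are exactly the configurations of one rigid main disc and one rigid polygon.

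*Counting ends.* In $\mathcal N(c)$, polygons breaking off away from $1$ contribute $\partial v_c$. A polygon breaking off at $1$ carries the distinguished corner $c$. If its positive corner is $a$ and its word is $w'cw''$, it contributes $w''v_aw'$. This proves (4.1).

In $\mathcal N(p)$, the same two kinds of ends contribute $\partial g$ and $\sum_aU_p(a)\diamond v_a$. There is one further boundary point, the constant disc at $R=0$. This proves (4.2). ∎

Now suppose $A_-$ is not acyclic, so that $1$ is not a boundary in $A_-$. Apply Proposition 3 to $\Lambda_+$, with any generic $p\in\Lambda_+$.

Suppose that $(\Phi\otimes\Phi)U_p=\delta D$ in $\mathcal D^E(\Phi)$. In the following sums the chords have length at most $E$. The derivation rule and (4.1) give
$$\sum_aD(\partial a)\diamond\Phi(v_a)=\sum_{a,c}D(c)\diamond\Phi\big(d_c(a)\diamond v_a\big)=\sum_cD(c)\diamond\Phi(\partial v_c).$$
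Together with (4.2), this yields
$$1+\partial\Phi(g)=\sum_a(\delta D)(a)\diamond\Phi(v_a)=\partial\Big(\sum_aD(a)\diamond\Phi(v_a)\Big).$$
So $1$ is a boundary, a contradiction.

Hence $\kappa(L)\le E$ for every $E>e(\Lambda_+)$. Being finite, $\kappa(L)$ is a chord length, so also $\kappa(L)\le\ell_{\max}(\Lambda_+)$.

Conversely, if $A_-$ is acyclic, then every $\mathcal D^\ell(\Phi)$ is acyclic by $(*)$, and $\kappa(L)=\infty$. ∎

## 5. Proof of Theorem B

**The link.** Let $\Lambda^0\subset J^1\mathbb R^n$ be the unknot with front $z=\pm\frac12(1-|q|^2)^{3/2}$. It has one chord, of length $1$.

Choose a positive Morse function $f$ on $\Lambda^0$ with two critical points. Require its maximum to equal $1$ and to lie on the upper sheet, over a point $q_0$ with $0<|q_0|<1$. Let $\Lambda^1$ be the 1-jet of $hf$ in a standard neighbourhood of $\Lambda^0$. Give corresponding sheets equal Maslov potentials.

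For small $h$, the link $\Lambda_-=\Lambda^0\cup\Lambda^1$ has six chords:

| chord | length | degree |
|---|---|---|
| $y$, at the minimum of $f$ | less than $h$ | $-1$ |
| $x$, at the maximum of $f$ | $h$ | $n-1$ |
| four long chords | $1+O(h)$ | $n$ |

Both $x$ and $y$ run from $\Lambda^0$ to $\Lambda^1$.

Let $\theta:A_-\to\mathbb F_2[y]$ send every chord except $y$ to zero. Then $\theta\partial=0$. Indeed, by degree we need only check $\partial y$, which is zero, and the constant term of $\partial x$ when $n=2$. That term vanishes because $x$ joins different components. Setting $y=0$ gives a graded augmentation.

Write $\mathbb F_2[y]\otimes\mathbb F_2[y]=\mathbb F_2[y_1,y_2]$. A nontrivial disc with positive puncture $x$ is a strip from $x$ to $y$. Such strips cannot break, so their count through a generic point does not depend on the cylindrical structure. For small $h$ and a suitable structure they correspond to gradient lines of $f$ [F; EESa, §3], so this count is $1$.

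The two boundary arcs of a strip lie on different components, one before the puncture $y$ and one after it. Thus, for generic $p_i\in\Lambda^i$,
$$\{(\theta\otimes\theta)U_{p_0}(x),\ (\theta\otimes\theta)U_{p_1}(x)\}=\{y_1,y_2\}.\tag{5.1}$$

**The sphere.** Let $\Lambda$ be the cusp connected sum of $\Lambda^0$ and $\Lambda^1$ along a generic isotropic arc avoiding the fibre over $q_0$. Join upper sheet to upper sheet, so that the degrees above are preserved.

We use [DR1, Theorem 1.1]. With a thin enough tube, $\Lambda$ has the six chords above and one new chord $c$, of degree $n-1$ and shorter than $y$. There is an elementary cobordism $V$ from $\Lambda_-$ to $\Lambda$. For a suitable $J$, its graded morphism $\Phi:A(\Lambda)\to A_-$ is surjective, and $\Phi(c)=0$.

In particular $\Lambda$ has an augmentation, so $L=\mathbb R\times\Lambda$ is fundamental. Every fundamental capacity is the length of a chord of degree $n$. Hence $\underline c_L(\Lambda)\ge\frac12$ for small $h$.

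**The capacity.** The surgery is a rescaled local model, so $\Phi$ increases action by at most a factor independent of $h$. For small $h$, the element $\Phi(x)$ therefore involves only $x$ and $y$. By degree and surjectivity,
$$\Phi(x)=x+(\text{words containing }x\text{ at least twice}).$$
Consequently
$$(\theta\otimes\theta)U_{p_i}\Phi(x)=(\theta\otimes\theta)U_{p_i}(x).\tag{5.2}$$

In $A(\Lambda)$, the element $\partial x$ has degree $n-2$ and involves only $c$ and $y$. Its possible monomials are $1$, $cy$, $yc$, and words containing $c$ at least twice. Since $\Phi(c)=0$, there is a homogeneous linear form $g(y_1,y_2)$, possibly zero, such that
$$(\theta\otimes\theta)(\delta D)(x)=g\cdot(\theta\otimes\theta)D(c)\qquad\text{for all }D\in\mathcal D^h(\Phi).\tag{5.3}$$

Suppose that $U_p$ were exact in $\mathcal D^h(\mathrm{id}_{A(\Lambda)})$ for a generic $p\in\Lambda$. Then $(\Phi\otimes\Phi)U_p$ would be exact in $\mathcal D^h(\Phi)$. Since $V$ is connected, Lemma 1 would make both $U_{p_0}\Phi$ and $U_{p_1}\Phi$ exact. By (5.1)–(5.3), both $y_1$ and $y_2$ would be multiples of $g$, which is impossible. Hence $\kappa(L)\le h$.

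The chord $x$ joins the top two sheets over $q_0$, so it is frontwise doubly extendable. Now (1.2) and Theorem A give
$$2h\le w(L)\le2\kappa(L)\le2h.\qquad∎$$

## 6. Proof of Theorem C

Translation by $b$ in $s$ multiplies capacities by $e^b$, so $w(L)\ge e^{s_-}w(\Lambda_-)$. It suffices to prove $w(\Lambda)=\infty$ for $\Lambda=\Lambda_-$.

A compactly supported contactomorphism lifts to a symplectomorphism that changes $s$ by a bounded amount. So the condition $w(\Lambda)=\infty$ is invariant under Legendrian isotopy.

We will raise a small disc of $\Lambda$ arbitrarily high by an isotopy that never lengthens a chord.

### 6.1. Non-expanding isotopies

For a Legendrian isotopy $j_u$ with images $\Lambda_u$, $u\in[0,1]$, put $h_u=\alpha(\partial_uj_u)$. As a function on $\Lambda_u$, this does not depend on the parametrization. For a chord $c$ of $\Lambda_u$ from $c^-$ to $c^+$, degenerate or not, put
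$$\dot\ell(c)=h_u(c^+)-h_u(c^-).$$
Call the isotopy *non-expanding* if $\dot\ell(c)\le0$ for all $u$ and all $c$.

We use two facts about $J^1M$. First, isotopies induced by diffeomorphisms of $M$, or by vertical translations, have $\dot\ell=0$.

Second, let $m_u$ be positive functions on $M$. *Multiplication by $m_u$* is the contactomorphism $j^1f\mapsto j^1(m_uf)$. It takes chords to chords. It replaces $h_u$ by $m_uh_u+(\partial_um_u)z$, and $\ell$ by $m_u\ell$. Its effect on an isotopy is therefore
$$\dot\ell/\ell\ \longmapsto\ \dot\ell/\ell+\partial_u\log m_u.\tag{6.1}$$

**Lemma 4.** *For a non-expanding isotopy of closed Legendrians in $Y$, we have $w(\Lambda_1)\le w(\Lambda_0)$.*

*Proof.* We use the usual trace construction; compare [ST2, DR4]. Put $t=e^s$. Choose a nonincreasing function $u(t)$ equal to $1$ for $t\le1-2\epsilon$ and to $0$ for $t\ge1-\epsilon$. For $\vartheta\in[0,1]$ define
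$$I_\vartheta(t,q)=\big(t,\ j_{\vartheta u(t)}(q)+t\vartheta u'(t)\,h_{\vartheta u(t)}(q)\,\partial_z\big).$$
This is an immersion, and $I_\vartheta^*(t\alpha)=d(t^2\vartheta u'h_{\vartheta u})$.

A double point would give a chord with $\ell(c)+t\vartheta u'(t)\dot\ell(c)=0$. This is impossible, since $u'\le0$ and $\dot\ell\le0$. So $I_\vartheta$ is an isotopy of exact Lagrangian embeddings.

Its generating functions vanish for $t\ge1-\epsilon$ and are homogeneous in $t$ for $t\le1-2\epsilon$. Extend them to Hamiltonians that vanish for $t\ge1-\epsilon/2$, are homogeneous for small $t$, and are supported over a compact subset of $Y$.

The resulting flow is complete and preserves $\{t<1\}$. It takes the cylinder over $\Lambda_0$ to a Lagrangian that equals the cylinder over $\Lambda_1$ on $\{t<1-2\epsilon\}$. Hence $w(\Lambda_0)\ge(1-2\epsilon)w(\Lambda_1)$. ∎

### 6.2. A staircase

We use Murphy's h-principle for connected Legendrians of dimension at least $2$ [M; EM, Proposition 2.1; CE, Chapter 7] in two forms.

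**(M1)** Two loose Legendrians joined by a compactly supported formal Legendrian isotopy are joined by a compactly supported Legendrian isotopy.

**(M2)** If a compactly supported smooth isotopy takes a loose Legendrian to an embedding $f$, then a compactly supported Legendrian isotopy takes it arbitrarily $C^0$-close to $f$.

For (M2), transport the formal structure to $f$, apply the relative $C^0$-dense existence theorem for loose Legendrians, and then apply (M1).

Let $S$ be a closed $(n-1)$-manifold. On $J^1(S\times\mathbb R)$ use coordinates $(x,r,\xi,\eta,z)$, with contact form $dz-\xi\,dx-\eta\,dr$. Let $\Gamma\subset J^1S$ be a closed connected Legendrian such that $\Gamma\times(0,1)$ is loose in $J^1(S\times(0,1))$.

Put $G_0=\Gamma\times\mathbb R\subset\{\eta=0\}$, and write $G_0+b$ for its vertical translate by $b$.

**Lemma 5.** *For every $K>0$ there are numbers $0<l\le l'$ and a non-expanding isotopy $G_u$, starting at $G_0$, such that:*

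- *(a) $|\eta|\le1$ on every $G_u$, and $\xi$ is uniformly bounded;*
- *(b) $G_u$ equals $G_0$ over $r\le0$, and equals a vertical translate of $G_0$ over $r\ge l'$;*
- *(c) $G_1=G_0+Kl$ over $r\ge l$.*

*Proof.* **One step.** Let $\chi(r)$ increase from $0$ to $1$, with $\chi'$ compactly supported in $(0,1)$. Adding the 1-jet of $u\chi$ moves $G_0$ to a Legendrian that is still loose over $0<r<1$.

On that Legendrian, shrinking $\eta$ linearly to zero is a compactly supported smooth isotopy. Apply (M2) inside $J^1(S\times(0,1))$ and concatenate the two Legendrian isotopies. We obtain an isotopy $F_u$ with the following properties:

- $F_0=G_0$;
- $F_u=G_0$ over a neighbourhood of $\{r\le0\}$;
- $F_u=G_0+b(u)$ over a neighbourhood of $\{r\ge1\}$, where $b(0)=0$ and $b(1)=1$;
- $|\eta|\le1/(2K)$ on $F_1$.

By compactness, the chord lengths of the $F_u$ have a positive lower bound, and the functions $h_u$ are bounded. So $\dot\ell\le C\ell$ for some $C>0$.

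**Many steps.** Define $F^N_u$ by placing $N$ copies of $F_u$ side by side over $[0,N]$. The copy over $[k,k+1]$ is raised by $kb(u)$. Extend by $G_0$ on the left and by $G_0+Nb(u)$ on the right.

Both ends of a chord lie over the same base point. Therefore $\dot\ell\le C\ell$ holds for $F^N_u$ **with the same $C$ for every $N$**.

**Damping.** Choose $\beta:\mathbb R\to[0,1]$ equal to $1$ near $[0,N]$, supported in $(-N/2,3N/2)$, with $|\beta'|\le4/N$. Put $m_u(r)=e^{-Cu\beta(r)}$ and define
$$G'_u=\begin{cases}m_u\cdot F^N_u&\text{over }r\le N,\\ m_u\cdot G_0+e^{-Cu}Nb(u)&\text{over }r\ge N.\end{cases}$$
The two formulas agree near $r=N$. By (6.1), this isotopy is non-expanding.

Put $\sigma=e^{-C}/(2K)$. On $G'_1$ we have $|\eta|\le\sigma$ over $[0,N]$, and $|\eta|\le(4C/N)\max_\Gamma|z|$ elsewhere. Fix $N$ so large that $|\eta|\le\sigma$ on all of $G'_1$.

Translate in $r$ so that the modification lies over $[0,2N]$. The total rise of $G'_1$ is $e^{-C}N=2N\sigma K$.

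**Rescaling.** The dilation $r\mapsto\rho r$ divides $\eta$ by $\rho$ and preserves $G_0$. Choose $\rho\ge\sigma$ bounding $|\eta|$ on all the $G'_u$.

First run the isotopy $G'_u$ dilated by $\rho$. Then decrease the dilation factor from $\rho$ to $\sigma$; this second isotopy has $\dot\ell=0$. The concatenation satisfies (a)–(c), with $l=2N\sigma$ and $l'=2N\rho$. ∎

### 6.3. A normal form

In the loose component of $\Lambda$, choose a small closed disc $\Delta$ that avoids a loose chart and the ends of all chords. We may first perturb $\Lambda$ to have finitely many chords.

A Weinstein neighbourhood $\mathcal W\subset T^*\Delta$ of $\Pi(\Delta)$ gives a strict contact chart $\mathcal W\times\mathbb R\subset J^1\Delta$. Choose $\mathcal W$ fibrewise convex, and so thin that this chart meets $\Lambda$ only in the zero section.

Let $Z\subset J^1\mathbb R$ be the zero section with one positive and one negative zigzag inserted over $(-1,1)$. Choose a torus $T=T^{n-1}$ in the interior of $\Delta$, with tubular neighbourhood $T\times(-3,3)_v$. Let $\Lambda^*\subset J^1\Delta$ equal $0_T\times Z$ over this neighbourhood and the zero section elsewhere.

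For small $\mu>0$, let $\Lambda(\mu)$ be obtained from $\Lambda$ by replacing $\Delta$ with $\mu\cdot\Lambda^*$.

**Claim.** *For small $\mu$, the Legendrian $\Lambda(\mu)$ is isotopic to $\Lambda$.*

The arc $Z$ has rotation number zero. So there is a Legendrian regular homotopy $Z_\vartheta$ from the zero section to $Z$, supported over $(-3,3)$, with finitely many double points in total.

Let $\nu$ be a nowhere vanishing 1-form on $T$. Choose a compactly supported function $k_\vartheta(a)$ of the arc parameter $a$ that vanishes for $\vartheta=0,1$ and separates the two preimages of each double point. The maps
$$(y,a)\longmapsto\big(y,\ \epsilon k_\vartheta(a)\nu_y,\ Z_\vartheta(a)\big)\in T^*T\times J^1\mathbb R$$
are embeddings. For small $\epsilon$ they are $C^1$-close to Legendrian immersions, so they define a formal Legendrian isotopy.

After scaling by $\mu$, this isotopy avoids the loose chart and the rest of $\Lambda$. The claim follows from (M1), applied in the complement of the other components.

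Fix such a value $\mu_0$. It remains to prove $w(\Lambda(\mu_0))=\infty$.

Choose a chart $\mathbb R^{n-1}\subset T$. In $\mathbb R^{n-1}\times(-3,3)$ choose a collar $S\times[0,1]$ of a sphere $S\cong S^{n-1}$, shaped like a capped cylinder. Require its part in $\{|v|\le2\}$ to be parametrized by
$$((\omega,v),r)\longmapsto((2-r)\omega,v),\qquad\omega\in S^{n-2}.$$

Over this collar $\Lambda^*=\Gamma\times[0,1]$. Here $\Gamma\subset J^1S$ is the zero section with the band $|v|\le2$ replaced by $0_{S^{n-2}}\times Z$.

The Legendrian $\Gamma$ is connected. Also $\Gamma\times(0,1)$ is loose in $J^1(S\times(0,1))$. Indeed, it contains the product of a zigzag with the zero section in the full cotangent bundle of an $(n-1)$-disc, and the unbounded fibres give the size condition for a loose chart. So Lemma 5 applies to $\Gamma$.

Let $\Omega$ be the ball bounded by $S\times\{1\}$. Choose an open disc $\Delta_0\subset\Omega\cap\{1<v<2\}$. Over $\Delta_0$, the Legendrian $\Lambda^*$ is the zero section.

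### 6.4. Large balls

Fix $R>0$, and identify $\Delta$ with $\Pi(\Delta)$.

**A large chart.** The Liouville flow provides a symplectic embedding $\phi:B^{2n}(2R)\to P$.

Any two Lagrangian embeddings of a closed disc in $P$ are Hamiltonian isotopic. To see this, shrink and linearize them, and use that the bundle of Lagrangian frames is connected and that Lagrangian isotopies of a disc are exact. We may therefore arrange that
$$\phi(B^{2n}(2R)\cap\mathbb R^n)=\Delta,\qquad\phi(B^{2n}(R)\cap\mathbb R^n)\subset\Delta_0.$$

The compact set $\phi(B^{2n}(R))$ then misses some neighbourhood $\mathcal W'\subset\mathcal W$ of $\Delta\setminus\Delta_0$. Choose $\delta>0$ so that $\mathcal W'$ contains all covectors over the collar with $|\xi|,|\eta|\le\delta$.

Lift $\phi$ to a strict contact embedding of $(B^{2n}(R)\times\mathbb R,\ dz-p\,dq)$, with $\Delta$ at height $0$. In this chart, $\Lambda\setminus\Delta$ lies in $\{|z|\le z_*\}$ for some $z_*$. Choose $K$ with
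$$K\delta/2>z_*+R^2,$$
and take $G_u,l,l'$ from Lemma 5.

Finally choose $\mu\le\mu_0$ so small that:

- $\mu l'/\delta<1/2$;
- $\mu|\xi|\le\delta$ on every $G_u$;
- the part of $\mu\cdot\Lambda^*$ over $\Delta\setminus\Delta_0$ projects into $\mathcal W'$.

**Raising the disc.** All the following isotopies take place in $\mathcal W\times\mathbb R$. A chord with one end in this chart has both ends there, so non-expansion can be checked in the chart.

First shrink $\Lambda(\mu_0)$ to $\Lambda(\mu)$. This is non-expanding by (6.1).

Suppose the current Legendrian equals $\mu\cdot\Lambda^*+z_0$ over $(S\times[r_0,1])\cup\Omega$, with $r_0\le1/2$. Initially $r_0=z_0=0$. Over $S\times[r_0,1]$, perform the image of $G_u$ under the contactomorphism
$$(x,r,\xi,\eta,z)\longmapsto(x,\ r_0+\mu r/\delta,\ \mu\xi,\ \delta\eta,\ z_0+\mu z).$$
At the same time, translate the part over $\Omega$ vertically to match.

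This isotopy is non-expanding, and its projection over the collar stays in $\mathcal W'$. Afterwards the same description holds, with $r_0$ increased by $\mu l/\delta$ and $z_0$ increased by $\mu Kl$. Thus $z_0=K\delta r_0$ after every step.

Repeat until $r_0>1/2$, and call the result $\Lambda'$. Then $z_0>z_*+R^2$, and Lemma 4 gives $w(\Lambda(\mu_0))\ge w(\Lambda')$.

**The ball.** In the large chart, $\Lambda'$ meets $B^{2n}(R)\times[z_0-R^2,z_0+R^2]$ exactly in $\{p=0,\ z=z_0\}$. On the symplectization of this region, for $\frac12<t<1$, use the Darboux coordinates
$$(t,\ z-z_0,\ q,\ tp).$$
Their range contains $(\frac12,1)\times[-R^2,R^2]\times B^{2n}(R/2)$, and the cylinder over $\Lambda'$ is the real part of this set.

The rectangle has area $R^2>\pi R^2/4$. So it contains a symplectic copy of $B^2(R/2)$ that meets the $t$-axis exactly in its real diameter. Taking the product with $B^{2n}(R/2)$ and restricting gives a relative embedding of $B^{2n+2}(R/2)$.

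Therefore $w(\Lambda(\mu_0))\ge\pi R^2/4$. Since $\mu_0$ was fixed before $R$, the width is infinite. ∎
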